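\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\G}{\mathcal{G}}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qs}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On the distortion of 1-D parabolic germs in class $C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We prove that $x\mapsto x-x^2$ is a distortion element of the group of germs of $C^2$ diffeomorphisms, although its residue prevents it from being conjugate to any other power of itself. This answers a question of Eynard-Bontemps and Navas. The result holds for every $C^3$ germ with quadratic contact to the identity, and it fails for some germs of class $C^{2+\mathrm{Lip}}$. We also show that a real-analytic diffeomorphism of the closed interval is distorted in class $C^2$ if and only if its asymptotic variation vanishes.

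\vspace{0.2cm}

\noindent{\bf MSC-class:} 20F65, 37C85, 37E05.

\vspace{0.5cm}

An element $f$ of a group is {\em distorted} if it lies in a finitely generated subgroup in which the word length $|f^n|$ is $o(n)$. For diffeomorphisms of 1-manifolds without boundary, much is known. Irrational rotations are distorted in class $C^1$ by Calegari and Freedman \cite{CF}, and in class $C^\infty$ by Avila \cite{avila}. Eynard-Bontemps and Militon \cite{EM} characterized the distorted elements of $\Diff^\infty_+(S^1)$ and $\Diff^\infty_c(\R)$, and a version in finite regularity for the line appears in \cite{EN-how}. The closed interval is left open there, the difficulty being traced to the group of germs at an endpoint.

Let $\Diff^r_+(\R,0)$ be the group of germs at $0$ of $C^r$ diffeomorphisms of $[0,\infty)$. Hyperbolic germs are undistorted, since $g\mapsto\log Dg(0)$ is a homomorphism. A parabolic germ is distorted whenever it is conjugate to its square, and this is how Eynard-Bontemps and Navas \cite{EN-res} showed that parabolic real-analytic germs are distorted in class $C^1$. They also showed that this mechanism breaks down in class $C^2$. Indeed, a $C^3$ germ
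$$f(x)=x-x^2+(1-R)\,x^3+o(x^3)$$
has {\em iterative residue} $R$. This number is invariant under $C^2$ conjugacy, and that of $f^n$ is $R/n$ for $n\ge1$. They left open whether $x-x^2$, for which $R=1$, is distorted in $\Diff^2_+(\R,0)$. Our main result is that it is. As in \cite{EN-res}, a germ is {\em exactly $\ell$-tangent to the identity} if $f(x)-x\sim ax^{\ell+1}$ with $a\ne0$.

\begin{thmintro}\label{t:A}
Every germ $f$ of $C^3$ diffeomorphism that is exactly $1$-tangent to the identity is distorted in $\Diff^2_+(\R,0)$. More precisely, for each $\varepsilon>0$, it lies in a finitely generated subgroup in which $|f^n|=O(n^\varepsilon)$.
\end{thmintro}

A smooth germ that is exactly $\ell$-tangent to the identity is $C^\ell$ conjugate to its square \cite[Theorem B]{EN-res}. Thus $\ell=1$ was the missing case, and we conclude that {\em a real-analytic germ is distorted in $\Diff^2_+(\R,0)$ if and only if it is parabolic}.

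The regularity required of $f$ in Theorem \ref{t:A} is sharp. A residue is no obstruction to distortion, but a cubic coefficient that keeps oscillating can be.

\begin{thmintro}\label{t:B}
There is a germ $f(x)=x-x^2+O(x^3)$ of class $C^{2+\mathrm{Lip}}$, smooth outside the origin, that is undistorted in $\Diff^2_+(\R,0)$.
\end{thmintro}

On the interval, a $C^2$-distorted diffeomorphism must have vanishing {\em asymptotic variation}
$$V_\infty(f):=\lim_{n\to\infty}\frac{\mathrm{var}(\log Df^n)}{n}.$$
This is the obstruction used in \cite{navas,DE} to separate class $C^2$ from lower regularities. In the absence of flat fixed points, it is the only one.

\begin{thmintro}\label{t:C}
Let $f\in\Diff^\infty_+([0,1])$ be nowhere infinitely tangent to the identity (for instance, real-analytic and nontrivial). Then $f$ is distorted in $\Diff^2_+([0,1])$ if and only if $V_\infty(f)=0$.
\end{thmintro}

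The proof of Theorem \ref{t:A} rests on three observations.

\vspace{0.1cm}

\noindent -- If $f_r$ has $r$ times the residue of $f$, then $f_r^{\,r}$ is conjugate to $f$. Hence the powers of $f_r$ are $r$ times shorter than those of $f$, while those of $f_0$ have logarithmic length. Since $\frac13+\frac12<1$, a relation $f^n=f_3^{\,n}f_2^{-n}f_0^{\,n}$ valid for all $n$ would force distortion (\S\ref{s:facts}).

\vspace{0.1cm}

\noindent -- Such relations hold between flows in the affine group. A $C^2$ conjugacy leaves enough room to make them hold outside a very thin set (\S\ref{s:models}).

\vspace{0.1cm}

\noindent -- The errors on this thin set, for infinitely many values of $n$, can all be recovered from finitely many germs by short words (\S\ref{s:short}).

\vspace{0.1cm}

The last step adapts a commutator trick that goes back to B.~H. and H.~Neumann \cite{NN} and underlies \cite{CF,avila,EM}. In those works, fixed diffeomorphisms squeeze the data into small intervals. Germs are almost linear near the origin and cannot squeeze an interval relative to its distance to $0$, which is why the errors must be made thin beforehand.

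Theorems \ref{t:A} and \ref{t:C} are proved in \S\ref{s:proofs}, and Theorem \ref{t:B} in \S\ref{s:undistorted}. We do not settle the companion questions of \cite{EN-res} on distortion inside the groups of real-analytic and formal germs; see \S\ref{s:last}. Throughout, $[g,h]:=ghg^{-1}h^{-1}$, and $\|g\|_k$ is the $C^k$ norm of $g-\id$.


\section{Some preliminary facts}\label{s:facts}

\subsection{A relation that produces distortion}

\begin{lem}\label{l:affine}
Let $B(y)=Ae^{\kappa y}$, and let $(f_r^s)_s$ be the local flow of $(1+rB)\,\partial_y$. Then, for all $\lambda$ and $s$, and wherever both sides are defined,
$$f_1^{\,s}=f_{\lambda+1}^{\,s}\,f_\lambda^{-s}\,f_0^{\,s}.$$
\end{lem}

\begin{proof}
If $\kappa=0$, all these maps are translations and the claim is clear. Otherwise, in the coordinate $\xi=e^{-\kappa y}$, one has $f_r^s(\xi)=e^{-\kappa s}\xi+rd$, where $d=A(e^{-\kappa s}-1)$. Hence $f_{\lambda+1}^sf_\lambda^{-s}$ and $f_1^sf_0^{-s}$ both equal $\xi\mapsto\xi+d$.
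\end{proof}

An approximate version of this relation is enough for our purposes.

\begin{lem}\label{l:recursion}
Let $\lambda\ge4$ be an integer, and let $f_0,f_1,f_\lambda,f_{\lambda+1}$ be elements of a finitely generated group. Assume that $f_0$ is conjugate to $f_0^2$, and that $f_r^{\,r}$ is conjugate to $f_1$ for $r=\lambda,\lambda+1$. Assume also that, for $n=\lambda^j$ and all large $j$,
\begin{equation}\label{e:relation}
(c_1f_1^nc_1^{-1})\,e=(c_{\lambda+1}f_{\lambda+1}^nc_{\lambda+1}^{-1})\,(c_\lambda f_\lambda^{-n}c_\lambda^{-1})\,f_0^n,
\end{equation}
where $e$ and the $c_r$ depend on $j$ and have length bounded by a polynomial in $j$. Then $|f_1^n|=O(n^{\log3/\log\lambda})$.
\end{lem}

\begin{proof}
Let $L_j:=|f_1^{\lambda^j}|$. We have $|f_0^n|=O(\log n)$ and $|f_\lambda^{\lambda^j}|\le L_{j-1}+O(1)$. The equality
$$\lambda^j=(\lambda+1)(\lambda^{j-1}-\lambda^{j-2}+\dots\pm1)+(-1)^j$$
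gives $|f_{\lambda+1}^{\lambda^j}|\le\sum_{i<j}L_i+O(1)$. Therefore, by \eqref{e:relation},
$$L_j\le L_{j-1}+\sum_{i<j}L_i+O(j^C).$$
As $3^{j-1}+\sum_{i<j}3^i\le\frac56\,3^j$, induction yields $L_j=O(3^j)$. To conclude, expand an arbitrary $n$ in base $\lambda$.
\end{proof}

\subsection{Germs seen from infinity}\label{ss:infinity}

Call a $C^2$ function $\varphi$ {\em negligible} at $+\infty$ (or $-\infty$) if $D^i\varphi(y)=o(|y|^{-i})$ there for $i=0,1,2$. In the coordinate $y=1/x$, the elements of $\Diff^2_+(\R,0)$ are exactly the germs
\begin{equation}\label{e:form}
y\mapsto ay+b+\varphi(y),\qquad a>0,\quad\varphi\mbox{ negligible}.
\end{equation}
Indeed, after composing with a M\"obius map, it suffices to consider germs with the 2-jet of the identity. Written as $x/(1+x\psi(x))$, these are characterized by $x^iD^i\psi(x)\to0$ for $i=0,1,2$, which means that $\varphi(y)=\psi(1/y)$ is negligible.

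Let $\G$ be the group of $C^2$ diffeomorphisms of $\R$ that have the form \eqref{e:form} near each end. Let $\G_0$ be the normal subgroup defined by $a=1$ and $b=0$ at both ends. For any integer $\ell\ge1$, in the chart $x=y^{-1/\ell}$, the map \eqref{e:form} becomes $x\,\big(a+x^\ell(b+\varphi(x^{-\ell}))\big)^{-1/\ell}$. Hence the elements of $\G$ are $C^2$ at the ends in each of the charts $|y|^{-1/\ell}$, and those of $\G_0$ have trivial 2-jets there. Two elements of $\G$ will be used constantly:
$$u(y):=y+1,\qquad t(y):=2y.$$

Call a $C^1$ function $v$ {\em admissible} at $+\infty$ if, for some $R\in\R$,
$$y\,v(y)\to R\qquad\mbox{and}\qquad y^2Dv(y)\to-R.$$
Two admissible functions are {\em equivalent} if the improper integral of their difference converges, which forces them to have the same $R$. The definitions at $-\infty$ are identical, and all statements below transfer to that end by reflection. For $r>0$,
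\begin{equation}\label{e:scaling}
y\mapsto r\,v(ry)\quad\mbox{is admissible and equivalent to }v,
\end{equation}
since $\int_y^{ry}v\to R\log r$.

\begin{lem}\label{l:conj}
Let $DZ_i=1-v_i$ near $+\infty$, where $v_1,v_2$ are admissible and equivalent. Then $Z_2^{-1}Z_1(y)=y+b+\varphi(y)$, with $b=\lim(Z_1-Z_2)$ and $\varphi$ negligible.
\end{lem}

\begin{proof}
Let $h:=Z_2^{-1}Z_1$. Since $DZ_2\to1$, we have $h(y)-y\to b$. Then
$$Dh=\frac{1-v_1}{1-v_2\circ h}=1+o(y^{-1}),\qquad
D^2h=\frac{(Dv_2\circ h)(Dh)^2-Dv_1}{1-v_2\circ h}=o(y^{-2}).\qedhere$$
\end{proof}

The next lemma is the usual construction of a Fatou coordinate.

\begin{lem}\label{l:fatou}
Let $f$ be a $C^3$ germ of the form $x-x^2+O(x^3)$, read in the coordinate $y=1/x$. Then $f=Z^{-1}uZ$ near $+\infty$, where $1-DZ$ is admissible.
\end{lem}

\begin{proof}
If $R$ is the iterative residue, Taylor's formula gives $f(y)=y+1+O(y^{-1})$ and
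$$Df(y)=1-(R+o(1))\,y^{-2},\qquad D^2f(y)=(2R+o(1))\,y^{-3}.$$
Moreover, $f^k(y)/(y+k)\to1$ as $y\to\infty$, uniformly in $k\ge0$. Let $Z$ be a primitive of $\lim_kDf^k$. Then
$$\log DZ=\sum_{k\ge0}\log Df\circ f^k=-\frac{R+o(1)}{y},\qquad
\frac{D^2Z}{DZ}=\sum_{k\ge0}\Big(\frac{D^2f}{Df}\circ f^k\Big)Df^k=\frac{R+o(1)}{y^2},$$
so $1-DZ$ is admissible. Finally, $Z\circ f-Z$ has zero derivative and tends to $1$.
\end{proof}


\section{Piecewise exponential models}\label{s:models}

We first define the thin set. Let $Q_m:=\{2^m\le|y|\le2^{m+1}\}=t^m(Q_0)$. Let $\delta_m$ be the power of $2$ in $(m^{-4}/2,\,m^{-4}]$, and put
$$N_m:=\{1+m^{-5}+k\delta_m\;:\;k\in\mathbb{Z},\ 0\le k<1/\delta_m\}.$$
Denote by $E_m(c)$ the closed $cm^{-7}$-neighborhood of $N_m\cup(-N_m)$. These sets will only be used for large $m$. Then $E_m(12)$ lies in the interior of $Q_0$ and has one component for each point of $\pm N_m$.

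\begin{lem}\label{l:disjoint}
If $m$ is large and $m<m'\le4m$, then $E_m(12)\cap E_{m'}(12)=\emptyset$.
\end{lem}

\begin{proof}
Points of $N_m$ and $N_{m'}$ differ by $m^{-5}-m'^{-5}$ modulo $\delta_{m'}$. This number lies between $5(m+1)^{-6}$ and $\delta_{m'}/2$, so their distance is at least $5(m+1)^{-6}>24m^{-7}$.
\end{proof}

\begin{defn}
A smooth function $B:\R\to\R$ is {\em piecewise exponential} if:

\noindent -- it has the form $Ae^{\kappa y}$ (possibly with $A=0$) on each component of the complement of $\bigcup_mt^m(E_m(1))$;

\noindent -- for each $k$ there is $C$ such that $\|B\circ t^m\|_{C^k(Q_0)}=O(m^C2^{-m})$.
\end{defn}

\begin{lem}\label{l:model}
Every function $v$ that is admissible at $+\infty$ is equivalent to an admissible, piecewise exponential function $B$. One may take $B$ to be zero on $(-\infty,0]$ and $\sup|B|$ to be arbitrarily small.
\end{lem}

\begin{proof}
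Fix a smooth function $\omega$ supported in $(1,2)$ with $\int\omega^2=1$. For $m$ large, let $w_m:=\int_{2^m}^{2^{m+1}}(v(y)-R/y)\,dy$, and set
$$v_0(y):=\frac Ry+\sum_mw_m\,2^{-m}\,\omega^2(2^{-m}y).$$
Since $w_m\to0$, this function is admissible and equivalent to $v$. On $[\frac12,4]$, the rescaled functions $\gamma(\eta):=2^mv_0(2^m\eta)$ are bounded in $C^2$ uniformly in $m$. For large $m$, they satisfy
\begin{equation}\label{e:glaeser}
(D\gamma)^2\le C\,|\gamma|.
\end{equation}
Indeed, $|\gamma|$ is bounded below if $R\ne0$, while $\gamma$ is locally a bounded multiple of the square of a fixed function if $R=0$.

Call {\em nodes} the points of $\bigcup_m2^mN_m$. Let $2^m\eta_0$ be a node, with $\eta_0\in N_m$, and write $\delta=\delta_m$. In the variable $\eta$, the next node is at distance at most $2\delta$. To the gap between them we attach the exponential
$$\gamma_*(\eta):=\gamma(\eta_0)\,e^{\kappa(\eta-\eta_0)},\qquad\kappa:=D\gamma(\eta_0)/\gamma(\eta_0),$$
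if $|\gamma(\eta_0)|\ge\delta^2$, and $\gamma_*:=0$ otherwise. In the first case, \eqref{e:glaeser} gives $\kappa=O(1/\delta)$ and $\kappa^2\gamma(\eta_0)=O(1)$, so $D^2\gamma_*=O(1)$ for $|\eta-\eta_0|\le3\delta$. In the second case, it gives $D\gamma(\eta_0)=O(\delta)$. In both cases, on that interval,
$$\gamma_*-\gamma=O(\delta^2),\qquad D\gamma_*-D\gamma=O(\delta),$$
and each derivative of $\gamma_*$ is bounded by a power of $m$.

Define $B(2^m\eta):=2^{-m}\gamma_*(\eta)$ on the gaps. Across the component of $t^m(E_m(1))$ around each node, interpolate between the two adjacent exponentials using a rescaled copy of a fixed cutoff function. On $[1,2]$, the function $2^mB(2^m\eta)-\gamma(\eta)$ is then $O(m^{-8})$. Its derivative is $O(\delta+m^7\delta^2)=O(1/m)$, and each higher derivative is bounded by a power of $m$. Hence $B$ satisfies the required bounds, is admissible, and $\int^\infty|B-v_0|<\infty$. To finish, use the zero function on all gaps to the left of a far-away node.
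\end{proof}


\section{Recovering many diffeomorphisms from finitely many}\label{s:short}

\subsection{Commutators of controlled size}

We need to write a diffeomorphism of size $\eta$ as a product of commutators whose entries {\em all} have size $O(\sqrt\eta)$. This is a quantitative form of local perfectness (compare \cite{EM}). We deduce it from Mather's rolling-up construction \cite{mather} and the local conjugacy theorem on the circle. For the latter, we recall the argument of Herman \cite{herman} based on the Schwarzian derivative $S$. Let $T_s$ be the translation by $s$, and let $\theta$ be the golden mean.

\begin{lem}\label{l:herman}
Let $k\ge2$, and let $F$ be a $C^{k+3}$ diffeomorphism of $\R$ commuting with $T_1$. If $\delta:=\|DF-1\|_{C^{k+2}}$ is small enough, then $F=T_s\,[P,T_\theta]$ for some $s\in\R$ and some $C^k$ diffeomorphism $P$ commuting with $T_1$ such that $\|P\|_k=O(\delta)$.
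\end{lem}

\begin{proof}
Let $G:=FT_\theta$, so that $\|SG\|_{C^k}=O(\delta)$. For a $1$-periodic function $w\in C^{k-2}$ with zero mean, let $P$ be the diffeomorphism that commutes with $T_1$, fixes $0$, and satisfies $D\log DP=w$. Let $\pi$ denote subtraction of the mean. Since $\theta$ has bounded type, the operator $L\psi:=\psi\circ T_\theta-\psi$ has an inverse on zero-mean functions that is bounded between the Sobolev spaces $H^{k-1}$ and $H^{k-2}$. Send $w$ to the zero-mean primitive of
$$\pi(w^2/2)+L^{-1}\pi\big((SG\circ P)(DP)^2\big).$$
As $C^{k-1}\subset H^{k-1}\subset C^{k-2}$, this is a contraction of a ball of radius $O(\delta)$ in $C^{k-2}$.

At its fixed point, the formula $SP=Dw-w^2/2$ shows that $S(GP)-S(PT_\theta)$ is almost everywhere constant. So the Schwarzian derivative of $W:=GP(PT_\theta)^{-1}$ does not change sign. The periodic function $\psi=(DW)^{-1/2}$ satisfies $D^2\psi=-\frac12\,SW\cdot\psi$, and must therefore be constant. Thus $W$ is a translation $T_s$, and $F=T_s[P,T_\theta]$.
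\end{proof}

\begin{lem}\label{l:comm}
For each $k\ge2$, there are $K,C,\eta_0>0$ with the following property. Every $C^{k+3}$ diffeomorphism $g$ supported in $[-1,1]$ with $\eta:=\|g\|_{k+3}\le\eta_0$ is a product of $K$ commutators of $C^k$ diffeomorphisms $h$ supported in $[-6,6]$ with $\|h\|_k\le C\sqrt\eta$.
\end{lem}

\begin{proof}
Assume $g\ne\id$, and put $\tau:=\sqrt\eta$ and $T:=T_\tau$. The product
$$H:=g\,(TgT^{-1})(T^2gT^{-2})\cdots$$
is locally finite and satisfies $g=[H,T]$. It is the identity on $(-\infty,-1]$. On $(-\infty,3]$ it involves $O(1/\tau)$ factors of size $\tau^2$, so it is $O(\tau)$-close to the identity in $C^{k+3}$ there. Since $gTH=HT$, it commutes with $T$ on $[2,\infty)$. Hence $\|H\|_{k+3}=O(\tau)$.

Let $\widehat H$ be the diffeomorphism that commutes with $T$ and equals $H$ on $[2,\infty)$, and let $F(z):=\widehat H(\tau z)/\tau$. Then $D^{k+3}F=O(\tau^{k+3})$, and periodicity gives $\|DF-1\|_{C^{k+2}}=O(\tau^{k+3})$. Applying Lemma \ref{l:herman} and scaling back, we get
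$$\widehat H=T_s\,[P,T_{\theta\tau}],\qquad PT=TP,\quad\|P\|_k=O(\tau),\quad s=O(\tau).$$
Fix a smooth function $\chi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Let $(\Phi^s)$ be the flow of $\chi\,\partial_y$, and let $\widetilde P:=\id+\chi\cdot(P-\id)$. Then
$$H=H_0\,\Phi^s\,[\widetilde P,\Phi^{\theta\tau}],$$
where $H_0$ is supported in $[-1,3]$ and $\|H_0\|_k=O(\tau)$.

Call a diffeomorphism {\em small} if it is supported in $[-6,6]$ and is $O(\tau)$-close to the identity in $C^k$. Write $\equiv$ for equality of small diffeomorphisms up to a bounded number of commutators of small ones. This relation is compatible with products of bounded length.

Let $W,W'$ be words of bounded length in $H_0,\Phi^s,\Phi^{\theta\tau},\widetilde P$. Then $\Delta(W):=[W,T]$ is small and supported in $[-1,4]$, and
$$\Delta(WW')=[W,\Delta(W')]\,\Delta(W')\,\Delta(W).$$
In the first factor, $W$ may be replaced by a small diffeomorphism that agrees with it on $[-5,5]$. Thus $\Delta(WW')\equiv\Delta(W)\Delta(W')$. It follows that $\Delta([\widetilde P,\Phi^{\theta\tau}])\equiv\id$, and so
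$$g=\Delta(H)\equiv\Delta(H_0)\,\Delta(\Phi^s).$$
Finally, let $Y$ be a smooth vector field supported in $[-6,6]$ and equal to $\partial_y$ on $[-5,5]$. Then
$$\Delta(H_0)=[H_0,\exp(\tau Y)],\qquad\Delta(\Phi^s)=[\exp(s\chi Y),\exp(\tau Y)].$$
The second equality holds because $\chi Y$ is locally equal to $0$ or $Y$ outside $[-1,0]$. Hence $g\equiv\id$.
\end{proof}

\subsection{Short sequences}

\begin{defn}
A sequence $(g_j)$ in $\G_0$ is {\em short} if there are a finite set $\Sigma\subset\G_0$ and a constant $C$ such that each $g_j$ is a product of $O(j^C)$ factors $W\sigma^{\pm1}W^{-1}$, where $\sigma\in\Sigma$ and $W$ is a word of length $O(j^C)$ in $t^{\pm1},u^{\pm1}$.
\end{defn}

This property ignores finitely many terms. It passes to termwise products and inverses, to partial products $g_j\cdots g_1$, and to subsequences indexed with polynomial growth.

Fix an increasing sequence of positive integers $s_i=O(i^3)$ whose sums $s_i+s_{i'}$, $i\le i'$, are all distinct; the greedy algorithm provides one. Put $p_i:=s_{2i}$ and $q_i:=s_{2i+1}$. Then
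\begin{equation}\label{e:sidon}
p_i-p_l=q_{i'}-q_l\quad\Longleftrightarrow\quad i=i'=l.
\end{equation}

\begin{lem}\label{l:compact}
Let $g_j$ be a $C^5$ diffeomorphism supported in $[-2^{j+1},2^{j+1}]$. If $\|t^{-j}g_jt^j\|_5$ decays exponentially in $j$, then $(g_j)$ is short.
\end{lem}

\begin{proof}
By Lemma \ref{l:comm} with $k=2$, for large $j$, the map $t^{-j-1}g_jt^{j+1}$ is a product of commutators $[\alpha_i,\beta_i]$, $Kj\le i<K(j+1)$. Their entries are supported in $[-6,6]$ and are exponentially close to the identity in $C^2$. Let
$$U:=\prod_iu^{13p_i}\alpha_iu^{-13p_i},\qquad V:=\prod_iu^{13q_i}\beta_iu^{-13q_i}.$$
In each product, the factors have disjoint supports, and the $i$-th one lies at distance $O(i^3)$ from $0$. Hence $U,V\in\G_0$. By \eqref{e:sidon}, the supports of $u^{-13p_l}Uu^{13p_l}$ and $u^{-13q_l}Vu^{13q_l}$ can meet only in $[-6,6]$. The commutator of these two maps is therefore $[\alpha_l,\beta_l]$.
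\end{proof}

We now allow unbounded supports, provided that they are thin. Let $\|g\|_{k,m}$ be the $C^k$ norm of $t^{-m}gt^m-\id$ on $Q_0$. A $C^2$ diffeomorphism $g$ belongs to $\G_0$ if and only if $\|g\|_{2,m}=o(2^{-m})$.

\begin{prop}\label{p:thin}
Let $g_j$ be a smooth diffeomorphism supported in $\bigcup_{m\ge j^4}t^m(E_m(2))$. If $\|g_j\|_{8,m}\le2^{-2.9\,m}$ for all large $j$ and all $m$, then $(g_j)$ is short.
\end{prop}

\begin{proof}
Rescale each component of $E_m(2)$ to $[-1,1]$, apply Lemma \ref{l:comm} with $k=5$, and scale back. The rescalings cost only a power of $m$. Collecting all components, we write $g_j$, for large $j$, as a product of commutators $[\alpha_i,\beta_i]$, $Kj\le i<K(j+1)$. Here $\alpha_i$ and $\beta_i$ are supported in $\bigcup_{m\ge M_i}t^m(E_m(12))$, where $M_i:=j^4$, and
$$\|\alpha_i\|_{5,m},\ \|\beta_i\|_{5,m}\le2^{-4m/3}.$$
Discarding finitely many $j$, we may assume that $M_i\ge10q_i$. Let
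$$U:=\prod_it^{p_i}\alpha_it^{-p_i},\qquad V:=\prod_it^{q_i}\beta_it^{-q_i}.$$
If the $i$-th factor of $U$ acts on $Q_\mu$, it does so inside $t^\mu(E_m(12))$, where $m=\mu-p_i$ lies in $[\mu/1.1,\,\mu]$. By Lemma \ref{l:disjoint}, the factors have disjoint supports, and consequently $\|U\|_{5,\mu}\le2^{-6\mu/5}$. The same holds for $V$. In particular, $U,V\in\G_0$.

By Lemma \ref{l:compact}, the restrictions of $U$ to the sets $Q_\mu$, extended by the identity, form a short sequence. Hence so do the maps $U_\mu$ that equal $U$ on $\{|y|\ge2^\mu\}$ and the identity elsewhere. Define $V_\mu$ likewise. Since $M_l$ grows polynomially, it now suffices to prove that, for each $l$,
$$[\alpha_l,\beta_l]=[U',V'],\qquad\mbox{where}\quad U':=t^{-p_l}U_{M_l+p_l}t^{p_l},\quad V':=t^{-q_l}V_{M_l+q_l}t^{q_l}.$$
All four maps are supported in the sets $Q_\mu$ with $\mu\ge M_l$. On such a set, the factor of $U'$ coming from $\alpha_i$ and the factor of $V'$ coming from $\beta_{i'}$ are supported in $t^\mu(E_m(12))$ and $t^\mu(E_{m'}(12))$ respectively, where
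$$m=\mu+p_l-p_i,\qquad m'=\mu+q_l-q_{i'}.$$
For nontrivial factors, $m$ and $m'$ lie in $[\mu/2,2\mu]$. By Lemma \ref{l:disjoint}, the two supports are disjoint unless $m=m'$. By \eqref{e:sidon}, this means $i=i'=l$, in which case the factors are $\alpha_l$ and $\beta_l$.
\end{proof}


\section{Distortion in the presence of residues}\label{s:proofs}

\subsection{The model on the line}\label{ss:model}

Fix an integer $\lambda\ge4$ and a piecewise exponential function $B$ that is admissible at both ends and satisfies $(\lambda+1)|B|\le\frac12$. For $r\in\{0,1,\lambda,\lambda+1\}$, let $f_r$ be the time-1 map of $(1+rB)\,\partial_y$. Thus $f_0=u$ and
$$f_r=Z_r^{-1}uZ_r,\qquad\mbox{where}\quad Z_r(y):=\int_0^y\frac{1}{1+rB}.$$
The function $1-DZ_r=rB/(1+rB)$ is admissible and equivalent to $rB$. Lemma \ref{l:conj}, applied to $Z_r+s$ and $Z_r$, shows that
\begin{equation}\label{e:jets}
f_r^{\,s}\in T_s\,\G_0\qquad\mbox{for all }s\in\R.
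\end{equation}
For $r>0$, by \eqref{e:scaling}, the same lemma applies to $Z_1$ and $y\mapsto Z_r(ry)/r$. Hence the map $h_r(y):=Z_r^{-1}(rZ_1(y))$ satisfies
\begin{equation}\label{e:roots}
h_r\in\G,\qquad h_r(y)=ry+O(1),\qquad h_r\,f_1\,h_r^{-1}=f_r^{\,r}.
\end{equation}
Also, $tf_0t^{-1}=f_0^2$. We now establish the remaining hypothesis of Lemma \ref{l:recursion}.

\begin{prop}\label{p:main}
Relation \eqref{e:relation} holds for $n=\lambda^j$ and all large $j$, with elements $e,c_1,c_\lambda,c_{\lambda+1}$ that form short sequences in $j$.
\end{prop}

\begin{proof}
The role of the $c_r$ is to remove $B$ from the region where the thin set is not wide compared to $n$. Fix a smooth function $\chi$ equal to $0$ on $[-\frac12,\frac12]$ and to $1$ outside $[-1,1]$. For large $\mu$, put
$$Z_{r,\mu}:=\id+(\chi\circ t^{-\mu})\cdot(Z_r-\id),\qquad c_{r,\mu}:=Z_{r,\mu}^{-1}Z_r.$$
By the bounds on $B$, the map $Z_{r,\mu}$ is a diffeomorphism, and
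\begin{equation}\label{e:cut}
\|t^{-\mu}Z_{r,\mu}t^\mu-\id\|_{C^5([-4,4])}=O(\mu^C2^{-\mu}).
\end{equation}
Since $c_{r,\mu+1}c_{r,\mu}^{-1}=Z_{r,\mu+1}^{-1}Z_{r,\mu}$ is supported in $[-2^{\mu+1},2^{\mu+1}]$, Lemma \ref{l:compact} implies that $(c_{r,\mu})_\mu$ is short.

Now take $\mu:=j^4$, so that $n=2^{o(\mu)}$. Let $c_r:=c_{r,\mu}$, and define $e$ by \eqref{e:relation}. Note that $c_rf_rc_r^{-1}=Z_{r,\mu}^{-1}uZ_{r,\mu}$ is the time-1 map of a vector field that equals $(1+rB)\,\partial_y$ on $\{|y|\ge2^\mu\}$.

Consider a point $y$ with $|y|\ge2^{\mu+1}$ that lies outside $\bigcup_mt^m(E_m(2))$. The four flow maps composing $e$ move it by a total distance of at most $6n$. For large $j$, we have $6n<2^mm^{-7}$ for all $m\ge\mu$. So the whole trajectory stays in an interval of $\{|y|\ge2^\mu\}$ on which $B$ is a single exponential, and Lemma \ref{l:affine} gives $e(y)=y$. Thus $e=e'e''$, where $e'$ is supported in $[-2^{\mu+1},2^{\mu+1}]$ and $e''$ in $\bigcup_{m>\mu}t^m(E_m(2))$.

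The map $e$ is a word of bounded length in $u^n$ and the $Z_{r,\mu}$. By \eqref{e:cut}, it follows that $\|t^{-\mu}e't^\mu\|_5\le2^{-\mu+o(\mu)}$. Apply Lemma \ref{l:compact} to the sequence having $e'$ in position $j^4$ and the identity elsewhere: the maps $e'$ form a short sequence.

To estimate $e''$, let $m>\mu$, $b:=B\circ t^m$ and $\tau:=n2^{-m}$. Let $\beta=O(m^C2^{-m})$ be the $C^9$ norm of $b$ on $\{\frac12\le|y|\le4\}$. The map $t^{-m}f_r^{\pm n}t^m$ is the time-$(\pm\tau)$ map of $(1+rb)\,\partial_y$. Near $Q_0$, it therefore equals
$$\id\pm\tau(1+rb)+O(\tau^2\beta)\qquad\mbox{in }C^8.$$
Under composition, the first-order terms add up, with a further error $O(\tau^2\beta)$. For $e$ they cancel, because
$$-(1+b)+(1+(\lambda+1)b)-(1+\lambda b)+1=0.$$
Hence $\|e''\|_{8,m}=O(n^2m^C2^{-3m})$. For large $j$, this is at most $2^{-2.9\,m}$ for all $m>j^4$. By Proposition \ref{p:thin}, the maps $e''$ form a short sequence as well.
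\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
Up to inversion and conjugacy by a homothety, $f(x)=x-x^2+O(x^3)$. Choose $\lambda\ge4$ with $\log3/\log\lambda<\varepsilon$. Let $Z$ be given by Lemma \ref{l:fatou}, and let $B$ be given by Lemma \ref{l:model} applied to $1-DZ$. By Lemma \ref{l:conj}, the map $Z_1^{-1}Z$ is a conjugacy in $\Diff^2_+(\R,0)$ between $f$ and the germ of $f_1$ at $+\infty$.

By \eqref{e:roots} and Proposition \ref{p:main}, Lemma \ref{l:recursion} applies in a finitely generated subgroup of $\G$. There, $|f_1^n|=O(n^\varepsilon)$. Taking germs at $+\infty$ finishes the proof.
\end{proof}

\subsection{Diffeomorphisms of the closed interval}

We use three known facts.

\vspace{0.1cm}

\noindent -- A $C^2$ diffeomorphism of a compact interval without interior fixed points has $V_\infty=0$ if and only if both endpoints are parabolic and it is the time-1 map of a $C^1$ vector field \cite{EN-mather}.

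\vspace{0.1cm}

\noindent -- On each side of an isolated fixed point of a $C^2$ diffeomorphism, such a vector field is locally unique (Szekeres and Kopell; see \cite[Chapter 4]{book}).

\vspace{0.1cm}

\noindent -- At a non-flat parabolic fixed point of a smooth diffeomorphism, this vector field is smooth, and its Taylor series is determined by that of the diffeomorphism \cite{takens}.

\begin{proof}[Proof of Theorem \ref{t:C}]
The condition is necessary because $g\mapsto\mathrm{var}(\log Dg)$ is subadditive. Conversely, assume $V_\infty(f)=0$. The fixed points of $f$ are finite in number. By the facts above, they are parabolic, and $f$ is the time-1 map of a smooth vector field $X$. Fix $\lambda\ge4$.

\medskip

\noindent{\em A model on each component.} Let $J$ be a component of the complement of the fixed points, and let $z:J\to\R$ be a coordinate in which $X=\partial_z$. We choose a function $B$ as in \S\ref{ss:model}, one end at a time, and we put $y:=Z_1^{-1}\circ z$. In this coordinate, $f|_J=f_1$. Consider an endpoint of $J$ at which $f$ is exactly $\ell$-tangent to the identity. We claim that $B$ can be chosen so that $|y|^{-1/\ell}$ is a $C^2$ chart there.

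If $\ell=1$, Lemma \ref{l:fatou} provides a coordinate $Z$ (at the repelling end, use $f^{-1}$ and reflect). The field $\partial_Z$ is $C^1$ up to the endpoint, so $z-Z$ is constant by uniqueness. Take $B$ equivalent to $1-DZ$ at this end, and apply Lemma \ref{l:conj}.

If $\ell\ge2$, take $B=0$ near this end. Let $x$ be the distance to the endpoint. Integrating $1/X$ gives $|y|=x^{-\ell}(\psi(x)+cx^\ell\log x)$, with $\psi$ smooth and $\psi(0)>0$. Hence $|y|^{-1/\ell}$ is a $C^2$ chart.

By \S\ref{ss:infinity}, the group $\G$ now acts on $\overline J$ by $C^2$ diffeomorphisms, and the elements of $\G_0$ extend by the identity to $C^2$ diffeomorphisms of $[0,1]$. Extend $t$ and $u$ from $\overline J$ to elements of $\Diff^2_+([0,1])$ in any way. They appear only as conjugators in the definition of a short sequence. Hence every short sequence, extended by the identity, has polynomially bounded length in a finitely generated subgroup of $\Diff^2_+([0,1])$.

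\medskip

\noindent{\em Gluing the components.} Let $F_r$ be the map that equals $f_r$ on every $J$, so that $F_1=f$. By \eqref{e:jets}, each $F_rf^{-1}$ has trivial 2-jets at the fixed points, so $F_r$ is a $C^2$ diffeomorphism. Applying Proposition \ref{p:main} on the finitely many components, we obtain \eqref{e:relation} for the $F_r$, with polynomial bounds on the lengths. By Lemma \ref{l:recursion}, it remains to find $C^2$ conjugacies from $F_1$ to $F_r^{\,r}$ for $r=\lambda,\lambda+1$, and from $F_0$ to $F_0^2$.

On each $J$, we may use $h=h_rf_1^s$ in the first case. In the second, we may use $h=tT_s$, and we set $r=2$. The parameter $s=s_J$ is free. Let $p$ be an interior fixed point, with order of tangency $\ell$. Both one-sided derivatives of $h$ at $p$ equal $a:=r^{-1/\ell}$.

If $\ell\ge2$, the second derivatives also agree. Indeed, $Dh\cdot X=r\,X\circ h$ near $p$. In a coordinate centered at $p$, write $X=\alpha x^{\ell+1}+\beta x^{\ell+2}+\cdots$ and, on either side, $h=ax+bx^2+o(x^2)$. The terms in $x^{\ell+2}$ give
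$$(\ell-1)\,\alpha\,b=\beta\,a\,(1-a),$$
so $b$ is the same on both sides.

If $\ell=1$, let $J$ be the component to the right of $p$. By \eqref{e:jets}, the right second derivative of $h$ at $p$ is a nonconstant affine function of $s_J$. Choosing the parameters successively from left to right, we make $h$ of class $C^2$ on $[0,1]$.
\end{proof}


\section{An undistorted germ with an oscillating residue}\label{s:undistorted}

\begin{proof}[Proof of Theorem \ref{t:B}]
Fix a nonzero smooth function $\omega$ supported in $[0,1]$, and let $\rho(s):=\sum_{k\ge1}\omega(s-k^2)$. The vector field
$$X(x):=-x^2-x^3\rho(-\log x)$$
is smooth outside $0$ and has bounded third derivative. So its time-1 map $f$ is of class $C^{2+\mathrm{Lip}}$, and $f(x)=x-x^2+O(x^3)$. In the coordinate $y=1/x$,
$$f(y)=y+1+\frac{\rho(\log y)}{y}+O(y^{-2}).$$

Let $\mathcal M$ be the space of germs of continuous functions at $+\infty$, modulo those that tend to $0$. The group $\R_+^*$ acts on it by $(a\cdot\psi)(y):=a^{-2}\psi(ay)$. To a germ $g(y)=a_gy+b_g+\varphi_g(y)$ as in \eqref{e:form}, associate the class $\psi_g\in\mathcal M$ of $y\,\varphi_g(y)/a_g$. Since $D\varphi_g=o(1/y)$, we have
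$$\varphi_{gh}(y)=a_g\varphi_h(y)+\varphi_g(a_hy)+o(1/y),$$
that is,
\begin{equation}\label{e:cocycle}
\psi_{gh}=\psi_h+a_h\cdot\psi_g.
\end{equation}
In particular, $\psi_{f^n}=n\psi_f$, where $\psi_f$ is the class of $\rho(\log y)$.

The elements $a\cdot\psi_f$, $a>0$, are linearly independent. Indeed, suppose that a finite sum $\sum_ac_a\,\rho(s+\log a)$ tends to $0$ as $s\to\infty$. Evaluating at $s+k^2$ and letting $k\to\infty$ gives $\sum_ac_a\,\omega(s+\log a)=0$ for all $s$. The translates of a nonzero compactly supported function are independent, so all $c_a$ vanish.

Let $\Gamma\subset\Diff^2_+(\R,0)$ be any finitely generated subgroup containing $f$. The group $A:=\{a_g:g\in\Gamma\}$ is free abelian, so its group ring $\R[A]$ is an integral domain. By \eqref{e:cocycle}, the $\psi_g$ with $g\in\Gamma$ span a finitely generated $\R[A]$-module $\mathcal M_\Gamma$, and we just saw that $\psi_f$ is not a torsion element. Tensor with the field of fractions, choose a linear form that does not vanish at $\psi_f$, and clear denominators. This yields an $\R[A]$-linear map $\Theta:\mathcal M_\Gamma\to\R[A]$ with $\Theta(\psi_f)\ne0$.

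By \eqref{e:cocycle}, the function $g\mapsto\|\Theta(\psi_g)\|_{\ell^1(A)}$ is subadditive on $\Gamma$. Its value at $f^n$ is $n\,\|\Theta(\psi_f)\|_{\ell^1(A)}$. Hence $|f^n|$ grows linearly in $\Gamma$.
\end{proof}

\begin{rem}
Extend $X$ to $[0,1]$ with no interior zero and a double zero at $1$. The time-1 map has vanishing asymptotic variation, yet it is undistorted in $\Diff^2_+([0,1])$. Thus Theorem \ref{t:C} does not extend to diffeomorphisms of class $C^{2+\mathrm{Lip}}$.
\end{rem}


\section{Beyond class $C^2$}\label{s:last}

Our construction cannot be carried out in class $C^3$. If the field $(1+B)\,\partial_y$ is $C^3$ at infinity and $yB(y)\to R\ne0$, then
$$B\,D^2B-(DB)^2\sim R^2y^{-4}.$$
So $B$ is not an exponential on any interval close to infinity. Class $C^3$ is also the first one in which the residue is part of the jet of every parabolic germ, which makes the next case a natural test.

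\begin{qs}
Is there a germ that is exactly $1$-tangent to the identity, has nonzero iterative residue, and is distorted in $\Diff^3_+(\R,0)$?
\end{qs}

A negative answer would show that $x-x^2$ is undistorted among real-analytic germs, and would thereby settle another question of \cite{EN-res}.

\end{document}
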